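\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ren}{\R^{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}
\title[A sharp fractional Payne--Weinberger inequality]{First Neumann Eigenvalue of the Fractional Laplacian: a Sharp Payne--Weinberger Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first nontrivial eigenvalue of the nonlocal Neumann problem
\[
\left\{\begin{array}{rcll}
(-\Delta)^s u&=&\mu\,u&\text{in }\Omega,\\
\mathcal N_s u&=&0&\text{in }\ren\setminus\overline\Omega.
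\end{array}\right.
\]
For all $N\ge1$ and $0<s<1$ we find its optimal lower bound in terms of the diameter of $\Omega$. The constant is explicit and, in contrast with the inequality of Payne and Weinberger, $\Omega$ need not be convex or even connected. The bound is never attained, and the minimizing sequences are exactly those which concentrate with equal masses at two points. Among convex sets the best constant tends to $\pi^2$ as $s\to1$, and it is attained when $s$ is close to $1$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{PW}, L. E. Payne and H. F. Weinberger study the free membrane problem
\begin{equation}\label{local}
\left\{\begin{array}{rcll}
-\Delta u&=&\mu\,u&\text{in }\Omega,\\
\partial_\nu u&=&0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
whose eigenvalues on a bounded Lipschitz open set $\Omega\subset\ren$ will be written $0=\mu_0(\Omega)\le\mu_1(\Omega)\le\cdots$. They determine how small $\mu_1$ can be on a convex set of given diameter.

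\begin{Theorem}[\cite{PW}; see also \cite{Be} for $N\ge3$]\label{PW}
If $\Omega$ is a convex open set of diameter $D$, then $\mu_1(\Omega)\ge\pi^2/D^2$. The constant $\pi^2$ is optimal in every dimension.
\end{Theorem}

For $N\ge2$ no convex set gives equality (see \cite{ABF}). Without convexity there is no such bound: two balls joined by a thin neck have $\mu_1$ as small as one wishes.

The purpose of this paper is to solve the problem of minimizing the first Neumann eigenvalue at fixed diameter for the fractional Laplacian
\[
(-\Delta)^su(x)=c_{N,s}\,\mathrm{P.V.}\!\int_{\ren}\frac{u(x)-u(z)}{|x-z|^{N+2s}}\,dz,
\qquad c_{N,s}=\frac{4^s s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)},
\]
where $0<s<1$. The Neumann condition is that of S. Dipierro, X. Ros-Oton and E. Valdinoci \cite{DRV},
\begin{equation}\label{normal}
\mathcal N_su(z):=c_{N,s}\int_\Omega\frac{u(z)-u(x)}{|x-z|^{N+2s}}\,dx=0,\qquad z\in\ren\setminus\overline\Omega.
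\end{equation}
On a bounded Lipschitz open set this problem has eigenvalues $0=\mu_{0,s}(\Omega)<\mu_{1,s}(\Omega)\le\cdots$, with eigenfunctions orthogonal in $L^2(\Omega)$; see \cite[Theorem 3.11]{DRV} and \cite{BP1}. Writing $\Omega^c=\ren\setminus\Omega$ and
\[
J_\Omega(u):=\frac12\iint_{\R^{2N}\setminus(\Omega^c)^2}\frac{|u(x)-u(z)|^2}{|x-z|^{N+2s}}\,dx\,dz,
\]
one has
\begin{equation}\label{mu}
\mu_{1,s}(\Omega)=\inf\Big\{c_{N,s}J_\Omega(u):\ u:\ren\to\R\text{ measurable},\ \int_\Omega u=0,\ \int_\Omega u^2=1\Big\}.
\end{equation}
We take \eqref{mu} as the definition of $\mu_{1,s}$ on the following larger class.

\begin{Definition}
A set $\Omega\subset\ren$ is \emph{admissible} if it is bounded and measurable, and $|\Omega|>0$.
\end{Definition}

V. Bobkov and E. Parini have proved that, for bounded Lipschitz domains and $N\ge2$,
\begin{equation}\label{limit}
\lim_{s\to1^-}\mu_{k,s}(\Omega)=\mu_k(\Omega);
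\end{equation}
see \cite[Theorem 3.1]{BP1}. In \cite{BP2} they show that the classical upper bound of Szeg\H{o} and Weinberger fails for $\mu_{1,s}$. As for lower bounds, they observe in \cite[Remark 2.1]{BP2} that
\begin{equation}\label{old}
\mu_{1,s}(\Omega)\ge c_{N,s}\,\frac{|\Omega|}{D^{N+2s}},\qquad D=\diam\Omega.
\end{equation}
This estimate degenerates on sets of small volume. To our knowledge, the optimal bound in terms of the diameter was not known for any $N$ and $s$.

\medskip

Let $e=(1,0,\dots,0)$ and define
\begin{equation}\label{Lambda}
\Lambda_{N,s}:=c_{N,s}\int_{\ren}\frac{2\,dz}{|z|^{N+2s}+|z-e|^{N+2s}}.
\end{equation}
Our main theorem reads as follows.

\begin{Theorem}\label{main}
Let $N\ge1$ and $0<s<1$. There is $c_0=c_0(N,s)>0$ such that every admissible set $\Omega$ of diameter $D$ satisfies
\[
\mu_{1,s}(\Omega)\ge\frac{\Lambda_{N,s}}{D^{2s}}+c_0\,\frac{|\Omega|}{D^{N+2s}}.
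\]
Moreover $\Lambda_{N,s}$ is the infimum of $\mu_{1,s}(\Omega)D^{2s}$, even among smooth open sets, which can be taken connected if $N\ge2$.
\end{Theorem}

We will see that $\Lambda_{N,s}\ge 8^s\Gamma(1+s)/\Gamma(1-s)$, so the bound does not degenerate in high dimension either. Small sets keep a spectral gap because \eqref{normal} makes $u(z)$ a weighted average of $u$ over $\Omega$, whatever the volume of $\Omega$. Hence distant parts of $\Omega$ always interact through the exterior. We also identify the sets for which this interaction is weakest.

\begin{Theorem}\label{seq}
Let $\Omega_n$ be admissible sets of diameter $1$. Then (A) and (B) below are equivalent:
\begin{enumerate}
\item[(A)] $\lim_{n\to\infty}\mu_{1,s}(\Omega_n)=\Lambda_{N,s}$;
\item[(B)] after each $\Omega_n$ is moved by a suitable isometry, the probability measures $|\Omega_n|^{-1}\chi_{\Omega_n}dx$ converge weakly to $\frac12(\delta_0+\delta_e)$.
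\end{enumerate}
\end{Theorem}

In the smaller class of convex sets we do not compute the best constant for fixed $s$. We give a bound which becomes sharp as $s\to1$, and we find a second departure from the local theory: optimal sets can exist.

\begin{Theorem}\label{convex}
Let $N\ge2$ and let $P_{N,s}$ be the infimum of $\mu_{1,s}$ over convex open sets of diameter $1$. Then
\[
P_{N,s}\ge2^{s-1}\Gamma(1+s)\,\pi^{2s},\qquad\lim_{s\to1^-}P_{N,s}=\pi^2.
\]
Moreover, there is $s_0=s_0(N)<1$ such that $P_{N,s}$ is attained for $s_0<s<1$.
\end{Theorem}

Let us comment on the proof of Theorem \ref{main}. Payne and Weinberger cut $\Omega$ into thin convex pieces on which $u$ has mean zero. Our pieces are close to pairs of points. A reduction to two points is known in information theory, where O. Ordentlich and Y. Polyanskiy \cite{OP} use it for the contraction coefficient of a channel. It applies to functionals which are additive in $\Omega$. The energy $J_\Omega$ is not additive, and comparing it with an additive one loses a factor $2$; see \eqref{JG}. To avoid this loss we remove the pieces one at a time, always at a \emph{closest} pair of points where $u$ has opposite signs. Each piece is allowed to interact only with $\Omega^c$ and with the pieces removed before it. A geometric estimate, Lemma \ref{geom}, shows that this is enough to recover the full constant.

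\medskip

Section \ref{prel} contains the variational setting and the geometric estimate. In Section \ref{twopoint} we bound $\Lambda_{N,s}$ and give the examples which show its optimality. Theorem \ref{main} is proved in Section \ref{pairs}, together with a version for exponents $1<p\le2$. Sections \ref{conc} and \ref{conv} contain the proofs of Theorems \ref{seq} and \ref{convex}.

\section{Variational setting and preliminary results}\label{prel}

From now on $q:=N+2s$, and $B_R$ is the ball of radius $R$ about the origin. We write $H^s_\Omega$ for the space of measurable $u:\ren\to\R$ with $u\in L^2(\Omega)$ and $J_\Omega(u)<\infty$. Such a function is called \emph{normalized} if $\int_\Omega u=0$ and $\int_\Omega u^2=|\Omega|$.

The energy $J_\Omega(u)$ increases with $\Omega$. The eigenvalue is invariant under isometries, and $\mu_{1,s}(\lambda\Omega)=\lambda^{-2s}\mu_{1,s}(\Omega)$. We also have
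\begin{equation}\label{JG}
J_\Omega(u)\le\int_\Omega G_u\,dx\le2J_\Omega(u),\qquad\text{where}\quad G_u(x):=\int_{\ren}\frac{|u(x)-u(z)|^2}{|x-z|^q}\,dz.
\end{equation}
We begin with some estimates that are uniform in $\Omega$.

\begin{Lemma}\label{unif}
Let $\Omega\subset\overline B_1$ be admissible, and let $u\in H^s_\Omega$ be normalized with $J_\Omega(u)\le K|\Omega|$. Then:
\begin{itemize}
\item[i)] $\int_{B_R}u^2\le C_R$ for every $R>0$;
\item[ii)] $\int_{\Omega\cap\{|u|>M\}}u^2\le CM^{-4s/N}|\Omega|$ for every $M>0$;
\item[iii)] both $\Omega\cap\{u>\delta\}$ and $\Omega\cap\{u<-\delta\}$ have measure at least $\delta^2|\Omega|$.
\end{itemize}
The positive constants $C$ and $\delta$ depend only on $N,s,K$, and $C_R$ depends in addition on $R$.
\end{Lemma}

\begin{proof}
i) For $x\in\Omega$ we have $\int_{B_R}u^2\le2|B_R|u(x)^2+2(R+1)^qG_u(x)$. We average over $\Omega$ and use \eqref{JG}.

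ii) Let $x\in\Omega$ and $0<\rho\le1$. Averaging $u(x)^2\le2|u(x)-u(z)|^2+2u(z)^2$ over $|z-x|<\rho$ and using i), we get
\[
u(x)^2\le C_0\big(\rho^{2s}G_u(x)+\rho^{-N}\big).
\]
It suffices to consider $M^2\ge2C_0$. With $\rho=(2C_0/M^2)^{1/N}$ we obtain $u^2\le2C_0\rho^{2s}G_u$ on $\Omega\cap\{|u|>M\}$, and we integrate.

iii) Fix $M$ with $CM^{-4s/N}\le1/2$ and put $\delta=1/(8M)$. Then $|\Omega|/2\le M\int_\Omega|u|=2M\int_\Omega u_+$. Hence
\[
2\delta|\Omega|\le\int_\Omega u_+\le\delta|\Omega|+|\Omega|^{1/2}\,|\Omega\cap\{u>\delta\}|^{1/2}.
\]
The same holds for $-u$.
\end{proof}

Given two points $a\ne b$ at distance $d$ and a number $\tau\in(0,1)$, we set
\[
f_\tau(z):=\frac1{\tau|z-a|^q+(1-\tau)|z-b|^q},\qquad f:=f_{1/2},
\]
and we call $L:=\{z:\ |z-a|<d,\ |z-b|<d\}$ the \emph{lens} of $a$ and $b$. By scaling, there are constants $0<I_0<I$, depending only on $N$ and $s$, such that
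\[
\int_{\ren}f=I\,d^{-2s},\qquad\int_Lf=I_0\,d^{-2s}.
\]
In particular $\Lambda_{N,s}=c_{N,s}I$. The map $z\mapsto a+b-z$ exchanges the distances to $a$ and $b$. Since $\frac1X+\frac1Y\ge\frac4{X+Y}$ for $X,Y>0$, and since $\tau,1-\tau\le1$, we have
\begin{equation}\label{sym}
f_\tau(z)+f_\tau(a+b-z)\ge2f(z),\qquad f_\tau(z)\ge\tfrac12f(z).
\end{equation}
The first inequality is strict almost everywhere if $\tau\ne1/2$. Therefore
\begin{equation}\label{whole}
\int_{\ren}f_\tau\ge I\,d^{-2s},\qquad\text{with equality only for }\tau=\tfrac12.
\end{equation}
The next lemma is the main ingredient of the paper. It bounds what is left of this integral when a set of diameter at most $D$ is removed.

\begin{Lemma}\label{geom}
Let $A^+$ and $A^-$ be disjoint nonempty compact sets whose union $A$ has diameter at most $D$. Let $a\in A^+$ and $b\in A^-$ satisfy $|a-b|=d=\dist(A^+,A^-)$. Then, for every $\tau\in(0,1)$,
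\[
\int_{\ren\setminus A}f_\tau\,dz\ge I\,D^{-2s}+I_0\big(d^{-2s}-D^{-2s}\big).
\]
\end{Lemma}

\begin{proof}
The points of $A^+$ are at distance at least $d$ from $b$, and those of $A^-$ are at distance at least $d$ from $a$. Thus $L\cap A=\emptyset$. By \eqref{sym} we have $\int_Lf_\tau\ge I_0d^{-2s}$, so it remains to prove that
\begin{equation}\label{out}
\int_{\ren\setminus(A\cup L)}f_\tau\ge(I-I_0)D^{-2s}=\Big(\frac dD\Big)^{2s}\int_{\ren\setminus L}f.
\end{equation}

Suppose first that $N=1$. We may assume $A\subset[0,D]$, and then $L\subset[0,D]$ too. For $t>0$, the convex function $x\mapsto(t+x)^q+(t+D-x)^q$ is at most $t^q+(t+D)^q$ on $[0,D]$. Using this at $x=a$ and $x=b$, we get
\[
f_\tau(-t)+f_\tau(D+t)\ge\frac4{f_\tau(-t)^{-1}+f_\tau(D+t)^{-1}}\ge\frac4{t^q+(t+D)^q}.
\]
The integral of the last term over $t>0$ is $(I-I_0)D^{-2s}$, which proves \eqref{out}.

Let now $N\ge2$. After a translation and a dilation, $b=-a$ and $d=2\le D$. We argue on each line through the origin. Fix $\omega\in\mathbb S^{N-1}$, and put $\beta=|\omega\cdot a|\in[0,1]$ and $\psi_\beta(t)=t^2+2\beta t+1$. Then
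\[
\max\{|t\omega-a|^2,|t\omega-b|^2\}=\psi_\beta(|t|).
\]
Hence $t\omega\in L$ if and only if $|t|<\ell$, where $\ell\ge1$ is defined by $\psi_\beta(\ell)=4$. Set
\[
\rho_1=\max\big(\{\ell\}\cup\{t>0:t\omega\in A\}\big),\qquad
\rho_2=\max\big(\{\ell\}\cup\{t>0:-t\omega\in A\}\big).
\]
Changing $\omega$ into $-\omega$ if necessary, we assume $\rho_1\ge\rho_2$. Finally, let
\[
T(\rho):=\int_\rho^\infty f(t\omega)\,t^{N-1}dt=\int_\rho^\infty f(-t\omega)\,t^{N-1}dt.
\]

\noindent\textbf{Claim 1:} The function $(1+\rho^2)^s\,T(\rho)$ is nondecreasing on $[1,\infty)$.

\smallskip

\noindent\textbf{Claim 2:} $(1+\rho_1^2)^{3/4}(1+\rho_2^2)^{1/4}\le\frac{D^2}4(1+\ell^2)$.

\smallskip

Let us accept both claims for the moment. We use the first inequality in \eqref{sym} for $|t|>\rho_1$, and the second one for $-\rho_1<t<-\rho_2$. Together with the weighted arithmetic-geometric mean inequality, this gives
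\begin{align*}
\int_{\{t:\ t\omega\notin A\cup L\}}f_\tau(t\omega)|t|^{N-1}dt
&\ge2T(\rho_1)+\tfrac12\big(T(\rho_2)-T(\rho_1)\big)\\
&\ge2\,T(\rho_1)^{3/4}\,T(\rho_2)^{1/4}\\
&\ge2\,T(\ell)\left(\frac{1+\ell^2}{(1+\rho_1^2)^{3/4}(1+\rho_2^2)^{1/4}}\right)^s\\
&\ge\Big(\frac2D\Big)^{2s}\int_{|t|\ge\ell}f(t\omega)|t|^{N-1}dt.
\end{align*}
Integration over all lines yields \eqref{out}.

\smallskip

\textit{Proof of Claim 1:} We write $f(t\omega)t^{N-1}=h(t)\,t\,(1+t^2)^{-1-s}$, where
\begin{equation}\label{h}
h(t)=\Big(\frac{t^2}{1+t^2}\Big)^{\frac{N-2}2}\,\frac2{(1+\kappa)^{q/2}+(1-\kappa)^{q/2}},\qquad\kappa=\frac{2\beta t}{1+t^2}\in[0,1].
\end{equation}
The first factor is nondecreasing because $N\ge2$. The second one is nondecreasing on $[1,\infty)$, because there $\kappa$ is nonincreasing and $q\ge2$. Thus, for $\rho\ge1$, we have $T(\rho)\ge h(\rho)(1+\rho^2)^{-s}/(2s)$, and
\[
\frac d{d\rho}\big[(1+\rho^2)^sT(\rho)\big]=\frac\rho{1+\rho^2}\big[2s(1+\rho^2)^sT(\rho)-h(\rho)\big]\ge0.
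\]

\textit{Proof of Claim 2:} For every $\beta\in[0,1]$, the function $\phi_\beta(t):=(1+t^2)^{3/4}/\psi_\beta(t)$ decreases on $[1,\infty)$. Indeed, $(t+\beta)(t+1)-\psi_\beta(t)=(t-1)(1-\beta)\ge0$, so that
\[
\frac{\phi_\beta'(t)}{\phi_\beta(t)}\le\frac{3t}{2(1+t^2)}-\frac2{t+1}=-\frac{t^2-3t+4}{2(1+t^2)(t+1)}<0.
\]

\textit{Case 1:} $\rho_2=\ell$. Either $\rho_1=\ell$ or $\rho_1\omega\in A$. In both situations $\psi_\beta(\rho_1)\le D^2$, since $a,b\in A$. Hence
\[
(1+\rho_1^2)^{3/4}\le\phi_\beta(\ell)\,D^2=\frac{D^2}4(1+\ell^2)^{3/4},
\]
which is the claim.

\textit{Case 2:} $\rho_2>\ell$. Now $\rho_1\omega$ and $-\rho_2\omega$ both belong to $A$, so $\rho_1+\rho_2\le D$. Put $\lambda=\rho_1/\rho_2\ge1$. Using $\rho_2\ge1$ and $\phi_1(\lambda)\le\phi_1(1)=2^{-5/4}$, we find
\[
(1+\rho_1^2)^{3/4}(1+\rho_2^2)^{1/4}\le2^{1/4}\rho_2^2(1+\lambda^2)^{3/4}\le\frac{\rho_2^2(1+\lambda)^2}2\le\frac{D^2}2.
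\]
Since $\ell\ge1$, the claim follows.
\end{proof}

\section{The two-point constant: properties and examples}\label{twopoint}

We will use the representation of the kernel by Gaussians:
\begin{equation}\label{sub}
\frac{c_{N,s}}{|z|^q}=\int_0^\infty g_t(z)\,d\sigma(t),\qquad g_t(z)=\frac{e^{-|z|^2/(4t)}}{(4\pi t)^{N/2}},\qquad d\sigma(t)=\frac{s\,dt}{\Gamma(1-s)\,t^{1+s}}.
\end{equation}
It determines $\Lambda_{N,s}$, for $N\ge2$, up to a factor $2^s$.

\begin{Proposition}
For all $N$ and $s$ we have $\Lambda_{N,s}\ge8^s\,\frac{\Gamma(1+s)}{\Gamma(1-s)}$. If $q\ge2$, then $\Lambda_{N,s}\le16^s\,\frac{\Gamma(1+s)}{\Gamma(1-s)}$.
\end{Proposition}

\begin{proof}
The harmonic mean $\mathcal H(X,Y)=2XY/(X+Y)$ is concave and homogeneous of degree one. By \eqref{sub} and the Cauchy--Schwarz inequality,
\begin{align*}
\Lambda_{N,s}&\ge\int_0^\infty\!\!\int_{\ren}\mathcal H\big(g_t(z),g_t(z-e)\big)\,dz\,d\sigma(t)\\
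&\ge\int_0^\infty\Big(\int_{\ren}\sqrt{g_t(z)g_t(z-e)}\,dz\Big)^2d\sigma(t)
=\int_0^\infty e^{-1/(8t)}d\sigma(t)=8^s\,\frac{\Gamma(1+s)}{\Gamma(1-s)}.
\end{align*}
If $q\ge2$, the integrand in \eqref{Lambda} is at most $(|z-e/2|^2+1/4)^{-q/2}$. The integral of this function is $4^s\pi^{N/2}\Gamma(s)/\Gamma(\frac N2+s)$.
\end{proof}

The following result explains where \eqref{Lambda} comes from.

\begin{Proposition}\label{upper}
Let $\Omega_n$ be admissible, and suppose that $|\Omega_n|^{-1}\chi_{\Omega_n}dx$ converges weakly to $\frac12(\delta_0+\delta_e)$. Then $\limsup_n\mu_{1,s}(\Omega_n)\le\Lambda_{N,s}$.
\end{Proposition}

\begin{proof}
Consider
\begin{equation}\label{profile}
v(z)=\frac{|z-e|^q-|z|^q}{|z-e|^q+|z|^q}.
\end{equation}
This function is bounded and Lipschitz, so $G_v$ is bounded and continuous by dominated convergence. Since $v(0)=1$ and $v(e)=-1$,
\[
\frac{G_v(0)+G_v(e)}2=\int_{\ren}\frac{2|z|^q+2|z-e|^q}{(|z|^q+|z-e|^q)^2}\,dz=I.
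\]
Hence the means of $v$, $v^2$ and $G_v$ over $\Omega_n$ tend to $0$, $1$ and $I$. We conclude by \eqref{JG}, using $v$ minus its mean as a test function.
\end{proof}

The proposition applies, as $\varepsilon\to0$, to the following sets of diameter $1$.
\begin{itemize}
\item[(i)] Pairs of balls: the two balls of radius $\varepsilon$ centered at $\varepsilon e$ and $(1-\varepsilon)e$.
\item[(ii)] Dumbbells, for $N\ge2$: smooth connected sets obtained by joining these balls, inside their convex hull, with a neck of volume $o(\varepsilon^N)$.
\end{itemize}

\section{Removing closest pairs}\label{pairs}

We now combine Lemma \ref{geom} with a decomposition of $\Omega$.

\begin{Proposition}\label{peel}
Let $\Omega$ be admissible with $\diam\Omega\le1$, and let $u\in H^s_\Omega$ satisfy $\int_\Omega u=0$. Suppose that, for some $\delta,m>0$, both sets $E^\pm:=\Omega\cap\{\pm u>\delta\}$ have measure larger than $2m$. Then
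\[
J_\Omega(u)\ge I\int_\Omega u^2\,dx+\frac{2sI_0}{N|B_1|}\,\delta^2m^2.
\]
\end{Proposition}

\begin{proof}
For $S\subset\Omega$ we write $S^\pm=S\cap\{\pm u>0\}$.

\smallskip

\textit{Step 1: separation of the signs.} Take increasing sequences of compact sets $K_n^\pm\subset\Omega\cap\{1/n\le\pm u\le n\}$ which exhaust $\Omega^\pm$ up to null sets. The integrals of $|u|$ over $K_n^+$ and $K_n^-$ have the same limit. We remove a measurable subset from the set with the larger integral so that they become equal, and call $A$ the union of what is left. As $n\to\infty$, $u\chi_A\to u$ in $L^1(\Omega)$, hence in measure and, by domination, in $L^2(\Omega)$.

It is therefore enough to prove the inequality with $\int_Au^2$ in place of $\int_\Omega u^2$, where $A\subset\Omega$ satisfies, for some $M\ge1$,
\[
\int_Au=0,\qquad M^{-1}\le|u|\le M\ \text{ in }A,\qquad\dist(A^+,A^-)>0,\qquad|A\cap E^\pm|>2m.
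\]

\textit{Step 2: the decomposition.} Fix $\varepsilon>0$. After discarding a null set, we divide $A^+$ and $A^-$ into finitely many \emph{cells} of positive measure and diameter at most $\varepsilon$. We construct sets $A=A_0\supset A_1\supset\cdots$, each a finite union of cells with $\int_{A_j}u=0$.

If $A_j$ is not empty, it has cells of both signs. Choose cells $C^\pm\subset A_j^\pm$ and points $a_j\in\overline{C^+}$, $b_j\in\overline{C^-}$ such that
\[
|a_j-b_j|=d_j:=\dist(A_j^+,A_j^-).
\]
If $|u|$ has the same integral over both cells, let $S_j=C^+\cup C^-$. Otherwise let $S_j$ consist of the cell with the smaller integral and of a measurable part of the other one, chosen so that $\int_{S_j}u=0$. In that case the rest of the second cell is kept as a cell. Put $A_{j+1}=A_j\setminus S_j$. The number of cells decreases at each step, so after finitely many steps the $S_j$ form a partition of $A$.

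The sets $S_j\times(\ren\setminus A_j)$ and $(\ren\setminus A_j)\times S_j$ are all pairwise disjoint, because $\ren\setminus A_j=A^c\cup S_0\cup\dots\cup S_{j-1}$. None of them meets $(\Omega^c)^2$. Hence
\begin{equation}\label{sum}
J_\Omega(u)\ge\sum_j\int_{\ren\setminus A_j}\int_{S_j}\frac{|u(x)-u(z)|^2}{|x-z|^q}\,dx\,dz.
\end{equation}

\textit{Step 3: the energy of one piece.} Let $m_j=\int_{S_j}u^2$ and $\tau=m_j^{-1}\int_{S_j^+}u^2$, and let $f_\tau$ be associated with $a_j$ and $b_j$. Since $|u|$ has the same integral over $S_j^+$ and $S_j^-$, both $\tau$ and $1-\tau$ are at least $1/(2M^2)$. Consequently
\[
f_\tau(z)^{-1/q}\ge\eta:=\tfrac12(2M^2)^{-1/q}\dist(A^+,A^-)\qquad\text{for all }z,
\]
where $\eta$ does not depend on $j$ or $\varepsilon$. As $u$ has mean zero on $S_j$,
\begin{equation}\label{CS}
m_j^2=\Big(\int_{S_j}u(x)\big(u(x)-u(z)\big)dx\Big)^2\le\int_{S_j}\frac{|u(x)-u(z)|^2}{|x-z|^q}\,dx\int_{S_j}u(x)^2|x-z|^q\,dx.
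\end{equation}
The points of $S_j^+$ are within $\varepsilon$ of $a_j$, and those of $S_j^-$ are within $\varepsilon$ of $b_j$. By Minkowski's inequality, the last integral is at most
\[
m_j\big(f_\tau(z)^{-1/q}+\varepsilon\big)^q\le m_j\,(1+\varepsilon/\eta)^q\,f_\tau(z)^{-1}.
\]
We insert this in \eqref{sum} and apply Lemma \ref{geom}, with $D=1$, to the closures of $A_j^\pm$. The result is
\begin{equation}\label{almost}
(1+\varepsilon/\eta)^qJ_\Omega(u)\ge I\int_Au^2+I_0\sum_jm_j\big(d_j^{-2s}-1\big).
\end{equation}

\textit{Step 4: the remainder.} All terms in the last sum are nonnegative. Let $k$ be the first index such that $|A_k\cap E^+|<m$ or $|A_k\cap E^-|<m$. Then $\sum_{j<k}m_j\ge\delta^2m$. For $j<k$, the set $A_j\cap E^+$ has measure at least $m$ and lies in the shell $\{d_j\le|z-b_j|\le1\}$. Thus $m\le N|B_1|(1-d_j)$, and
\[
d_j^{-2s}-1\ge2s(1-d_j)\ge\frac{2sm}{N|B_1|}.
\]
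We use this in \eqref{almost} and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $D=1$ and $\Omega\subset\overline B_1$. Let $u\in H^s_\Omega$ be normalized. If $J_\Omega(u)>2I|\Omega|$, then $J_\Omega(u)/|\Omega|\ge I+I|\Omega|/|B_1|$. Otherwise, let $\delta=\delta(N,s)$ be given by Lemma \ref{unif} with $K=2I$. Proposition \ref{peel} with $m=\delta^2|\Omega|/3$ gives
\[
\frac{J_\Omega(u)}{|\Omega|}\ge I+\frac{2sI_0\,\delta^6}{9N|B_1|}\,|\Omega|.
\]
The inequality follows on multiplying by $c_{N,s}$ and taking the infimum over $u$. The examples of Section \ref{twopoint} prove the optimality.
\end{proof}

\subsection{Other exponents}

Theorem \ref{PW} has a counterpart for the $p$-Laplacian (see \cite{FNT}). In the nonlocal case the argument above covers the range $1<p\le2$.

\begin{Proposition}\label{pcase}
Let $1<p\le2$ and $r=(N+sp)/(p-1)$. Let $\Omega$ be admissible of diameter $D$, and let $u:\ren\to\R$ be measurable, with $u\in L^p(\Omega)$ and $\int_\Omega|u|^{p-2}u=0$. Then
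\[
\frac12\iint_{\R^{2N}\setminus(\Omega^c)^2}\frac{|u(x)-u(z)|^p}{|x-z|^{N+sp}}\,dx\,dz\ge\frac1{D^{sp}}\int_{\ren}\Big(\frac2{|z|^r+|z-e|^r}\Big)^{p-1}dz\int_\Omega|u|^p,
\]
and the constant is optimal.
\end{Proposition}

\begin{proof}
Replace $2s$ by $sp$, so that now $q=N+sp\le r$, and take $f_\tau=(\tau|z-a|^r+(1-\tau)|z-b|^r)^{1-p}$. The first inequality in \eqref{sym} and the case $N=1$ of Lemma \ref{geom} follow from the convexity of $X^{1-p}$ and $X^r$. The second inequality in \eqref{sym} holds because $2^{1-p}\ge1/2$. The second factor in \eqref{h} becomes
\[
\Big(\frac2{(1+\kappa)^{r/2}+(1-\kappa)^{r/2}}\Big)^{p-1},
\]
which has the same monotonicity, since $r\ge2$ when $N\ge2$. Claim 2 involves no exponent, so Lemma \ref{geom} remains valid.

In Steps 1--3 above we balance the integral of $|u|^{p-2}u$ in place of that of $u$, and we define $m_j$ and $\tau$ with $|u|^p$. H\"older's inequality replaces \eqref{CS} by
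\[
m_j^p\le\int_{S_j}\frac{|u(x)-u(z)|^p}{|x-z|^q}\,dx\,\Big(\int_{S_j}|u(x)|^p|x-z|^r\,dx\Big)^{p-1},
\]
and the last factor is at most $m_j^{p-1}(f_\tau^{-1/q}+\varepsilon)^q$. This gives the analogue of \eqref{almost}, and hence the inequality.

For the optimality we repeat the proof of Proposition \ref{upper} with $r$ in place of $q$ in \eqref{profile}. The constants which must be subtracted from $v$ to meet the constraint tend to zero.
\end{proof}

\section{Concentrating sets}\label{conc}

\begin{proof}[Proof of Theorem \ref{seq}]
Proposition \ref{upper} and Theorem \ref{main} show that (B) implies (A). Assume now (A), and translate the sets so that $\Omega_n\subset\overline B_1$. Weak convergence of probability measures is metrizable. Hence it is enough to prove that every subsequence has a further subsequence along which $|\Omega_n|^{-1}\chi_{\Omega_n}dx$ converges to $\frac12(\delta_a+\delta_b)$, for some $a,b$ with $|a-b|=1$.

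By Theorem \ref{main}, $|\Omega_n|\to0$. Take normalized functions $u_n$ with $J_{\Omega_n}(u_n)/|\Omega_n|\to I$. Let $\gamma_n$ be the image of $|\Omega_n|^{-1}\chi_{\Omega_n}dx$ under the map $x\mapsto(x,u_n(x))\in\overline B_1\times\R$. By Lemma \ref{unif} i) and ii), along a subsequence $u_n\rightharpoonup v$ in $L^2_{\rm loc}(\ren)$, and $\gamma_n$ converges to a probability measure $\gamma$ against every continuous function of $(x,t)$ bounded by $C(1+t^2)$. In particular
\[
\int t\,d\gamma=0,\qquad\int t^2\,d\gamma=1,
\]
and the support of the first marginal of $\gamma$ has diameter at most $1$.

We claim that
\begin{equation}\label{lsc}
\int F\,d\gamma\le I,\qquad\text{where}\quad F(x,t):=\int_{\ren}\frac{|t-v(z)|^2}{|x-z|^q}\,dz.
\end{equation}
To see this, fix $R>0$, let $k_R(x,z)=\min\{R,|x-z|^{-q}\}$, and put
\[
V_n(z)=\int(t-v(z))^2k_R(x,z)\,d\gamma_n,\qquad W_n(z)=\int(t-v(z))\,k_R(x,z)\,d\gamma_n.
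\]
From $(t-u_n)^2\ge(t-v)^2-2(t-v)(u_n-v)$ we get
\[
\frac{J_{\Omega_n}(u_n)}{|\Omega_n|}\ge\int_{B_R\setminus\Omega_n}\big(V_n-2W_n\,(u_n-v)\big)\,dz.
\]
The functions $V_n$ and $W_n$ converge pointwise, and they are dominated by $2R(1+v^2)$ and $R(1+|v|)$. Since $|\Omega_n|\to0$, it follows that $V_n\chi_{\Omega_n^c}$ converges in $L^1(B_R)$ and $W_n\chi_{\Omega_n^c}$ converges in $L^2(B_R)$. Hence $I\ge\int_{B_R}\int(t-v(z))^2k_R\,d\gamma\,dz$. Letting $R\to\infty$ proves \eqref{lsc}.

Now let $(x,t)$ and $(y,-t')$ be in the support of $\gamma$, with $t,t'>0$. By the Cauchy--Schwarz inequality, for almost every $z$,
\begin{equation}\label{CS2}
\frac{(t-v(z))^2}{t\,|x-z|^q}+\frac{(t'+v(z))^2}{t'\,|y-z|^q}\ge\frac{(t+t')^2}{t|x-z|^q+t'|y-z|^q}.
\end{equation}
We integrate in $z$ and use \eqref{whole} with $\tau=t/(t+t')$. This gives
\begin{equation}\label{pair}
\frac{F(x,t)}t+\frac{F(y,-t')}{t'}\ge(t+t')\,I\,|x-y|^{-2s}\ge(t+t')\,I,
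\end{equation}
where the left-hand side is infinite if $x=y$. Multiply \eqref{pair} by $tt'$ and integrate over all such pairs with respect to $\gamma\otimes\gamma$. After dividing by $\int t_+\,d\gamma=\int t_-\,d\gamma>0$, we obtain $\int_{\{t\ne0\}}F\,d\gamma\ge I$.

Comparison with \eqref{lsc} has two consequences. First, $\gamma(\{t=0\})=0$. Otherwise $F(x,0)=0$ for some $x$, so that $v=0$ and $F=\infty$ on $\{t\ne0\}$. Second, for almost every pair there is equality throughout \eqref{pair}, and in \eqref{CS2} for almost every $z$. Thus $|x-y|=1$ and, by \eqref{whole}, $t=t'$. As this holds for almost every pair, $|t|$ is constant $\gamma$-almost everywhere. So $\gamma$ gives mass $1/2$ to each of the levels $t=\pm1$.

Finally, equality in \eqref{CS2} with $t=t'=1$ means that
\[
v(z)=\frac{|y-z|^q-|x-z|^q}{|y-z|^q+|x-z|^q}\qquad\text{for almost every }z.
\]
The right-hand side is continuous, equals $1$ only at $x$, and equals $-1$ only at $y$. Therefore $v$ determines the pair $(x,y)=(a,b)$, and $\gamma=\frac12(\delta_{(a,1)}+\delta_{(b,-1)})$.
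\end{proof}

\section{Convex sets}\label{conv}

To use Theorem \ref{PW} we compare the nonlocal eigenvalues with the local ones. For Dirichlet conditions, a comparison of this kind is due to Z.-Q. Chen and R. Song \cite{CS}. Inequality \eqref{bessel} below is the classical lower bound for Gaussian variances (see \cite{Ca}). For the first eigenvalue, \eqref{gauss} is a form of a bound of B. Klartag and O. Ordentlich \cite{KO} on maximal correlation under Gaussian noise. We include the short proofs.

\begin{Proposition}\label{compare}
Let $\Omega$ be a bounded Lipschitz open set. Then
\begin{equation}\label{cs}
\mu_{k,s}(\Omega)\ge2^{s-1}\Gamma(1+s)\,\mu_k(\Omega)^s\qquad\text{for all }k\ge1.
\end{equation}
Moreover, for every $t_0>0$,
\begin{equation}\label{thin}
\mu_{1,s}(\Omega)\ge\int_{t_0}^\infty\Big(\frac{2t\mu_1(\Omega)}{1+2t\mu_1(\Omega)}-\frac{|\Omega|}{(4\pi t)^{N/2}}\Big)\,d\sigma(t).
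\end{equation}
\end{Proposition}

\begin{proof}
Let $u\in H^s_\Omega$, and let $v$ be either $u$ or $u\chi_{\Omega^c}$. Since $G_u$ is finite at some point, $\int v^2(1+|z|)^{-q}dz<\infty$. Hence $w:=g_t*v$ is smooth in $\ren$. The functions $1$ and $(z_i-x_i)/\sqrt{2t}$, $1\le i\le N$, are orthonormal for the measure $g_t(x-z)\,dz$. By Bessel's inequality,
\begin{equation}\label{bessel}
\int_{\ren}|u(x)-v(z)|^2g_t(x-z)\,dz\ge|u(x)-w(x)|^2+2t|\nabla w(x)|^2.
\end{equation}
Let $u_j$ and $w_j$ be the coefficients of $u$ and $w$ in an orthonormal basis of eigenfunctions of \eqref{local}. Integrating over $\Omega$ and minimizing in each $w_j$, we get
\begin{equation}\label{gauss}
\begin{split}
\int_\Omega\int_{\ren}|u(x)-v(z)|^2g_t(x-z)\,dz\,dx&\ge\sum_j\big[(u_j-w_j)^2+2t\mu_jw_j^2\big]\\
&\ge\sum_j\frac{2t\mu_j}{1+2t\mu_j}\,u_j^2.
\end{split}
\end{equation}
Euler's Beta integral gives
\begin{equation}\label{beta}
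\int_0^\infty\frac{2t\mu}{1+2t\mu}\,d\sigma(t)=2^s\Gamma(1+s)\,\mu^s.
\end{equation}

Take $v=u$. By \eqref{JG} and \eqref{sub},
\[
c_{N,s}J_\Omega(u)\ge2^{s-1}\Gamma(1+s)\sum_j\mu_j^s\,u_j^2.
\]
The span of the first $k+1$ nonlocal eigenfunctions contains some $u\ne0$ with $u_0=\dots=u_{k-1}=0$. For this function $c_{N,s}J_\Omega(u)\le\mu_{k,s}\int_\Omega u^2$, and \eqref{cs} follows.

Take now $v=u\chi_{\Omega^c}$, with $u$ as in \eqref{mu}. The points $z\in\Omega$ contribute at most $|\Omega|(4\pi t)^{-N/2}$ to the left-hand side of \eqref{gauss}. The contribution of the points $z\in\Omega^c$, integrated against $d\sigma$, is at most $c_{N,s}J_\Omega(u)$. This proves \eqref{thin}.
\end{proof}

In view of \eqref{beta}, on sets of vanishing volume \eqref{thin} improves \eqref{cs} by a factor $2$. This is what prevents minimizing sequences of convex sets from collapsing.

\begin{proof}[Proof of Theorem \ref{convex}]
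The lower bound follows from \eqref{cs} and Theorem \ref{PW}, and it tends to $\pi^2$ as $s\to1$. By \eqref{limit} and the optimality in Theorem \ref{PW}, we also have $\limsup_{s\to1}P_{N,s}\le\pi^2$. Hence $P_{N,s}\to\pi^2$, and there is $s_0<1$ such that
\begin{equation}\label{strict}
P_{N,s}<2^s\Gamma(1+s)\,\pi^{2s}\qquad\text{for }s_0<s<1.
\end{equation}

Fix such an $s$ and a minimizing sequence $\Omega_n$. After translations and passing to a subsequence, Blaschke's theorem shows that $\overline\Omega_n$ converges in the Hausdorff distance to a compact convex set of diameter $1$. Let $\Omega$ be its interior, so that $|\Omega_n|\to|\Omega|$. If $\Omega$ were empty, \eqref{thin} and Theorem \ref{PW} would give
\[
P_{N,s}\ge\int_{t_0}^\infty\frac{2t\pi^2}{1+2t\pi^2}\,d\sigma(t)\qquad\text{for all }t_0>0,
\]
against \eqref{beta} and \eqref{strict}.

We may thus assume $0\in\Omega$. Given $0<\lambda<1$, we have $\lambda\Omega\subset\Omega_n\subset\overline B_1$ for large $n$. If $u_n$ is a normalized first eigenfunction of $\Omega_n$, then
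\[
\mu_{1,s}(\Omega_n)|\Omega_n|\ge c_{N,s}J_{\lambda\Omega}(u_n)\ge\frac{\mu_{1,s}(\Omega)}{\lambda^{2s}}\left[\int_{\lambda\Omega}u_n^2-\frac1{|\lambda\Omega|}\Big(\int_{\lambda\Omega}u_n\Big)^2\right].
\]
By Lemma \ref{unif} ii), $\limsup_n\int_{\Omega_n\setminus\lambda\Omega}u_n^2$ tends to zero as $\lambda\to1$. Letting first $n\to\infty$ and then $\lambda\to1$, we obtain $P_{N,s}|\Omega|\ge\mu_{1,s}(\Omega)|\Omega|$. Therefore $\Omega$ is a minimizer.
\end{proof}

\begin{remark}
One has $P_{N,s}>\Lambda_{N,s}$ for every $s$, because convex sets cannot satisfy (B) of Theorem \ref{seq}. Indeed, suppose that a convex set has at least a third of its volume within $\varepsilon$ of each of $0$ and $e$. By the Brunn--Minkowski inequality, it also has at least a third within $\varepsilon$ of $e/2$.
\end{remark}

\begin{remark}
We do not know the shape of the optimal convex sets, nor whether they exist for small $s$. We also leave open the value of the optimal constant in Proposition \ref{pcase} for $p>2$.
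\end{remark}

\end{document}
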